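\documentclass[a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}
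\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Simultaneous non-vanishing of quadratic twists]{Coupled Mollifiers and Simultaneous Non-vanishing of Quadratic Twists of Hilbert Modular $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix four quadratic characters of a totally real field. We prove that, for a positive proportion of the Hilbert newforms of fixed weight and large prime level, all four twisted $L$-functions vanish to order at most one at the center. As a consequence, over every biquadratic field the Birch and Swinnerton-Dyer rank conjecture holds for a quotient of $J_0(q)$ of dimension $\gg q$. The proof uses only first and second moments of $L$-functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cF$ be a finite family of cuspidal representations of $\mathrm{PGL}_2$, and let $\chi_1,\dots,\chi_n$ be distinct Hecke characters with $\chi_i^2=1$. The root number of $\pi\otimes\chi_i$ fixes the parity of its order of vanishing at $s=1/2$, and the order is expected to be $0$ or $1$ for almost all $\pi$. The simultaneous non-vanishing problem asks for a constant $c>0$ such that
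\begin{equation}\label{problem}
\#\{\pi\in\cF:\ \ord_{s=1/2}L(s,\pi\otimes\chi_i)\le 1\ \text{ for } 1\le i\le n\}\ \ge\ c\,\#\cF
\end{equation}
when $\cF$ is large. If the $\chi_i$ form a group, then \eqref{problem} determines the analytic rank of many $\pi$ over the corresponding field extension.

For the newforms of weight $2$ and prime level $q$ over $\Q$, the following is known.
\begin{itemize}
\item One $L$-function. Asymptotically, at least $1/2$ of the even forms have a non-zero central value \cite{IS00}, and at least $7/8$ of the odd forms have a non-zero central derivative \cite{KMV00a}. Trotabas \cite{Tro11} extended the first result to Hilbert modular forms.
\item Two twists. Kowalski, Michel and VanderKam \cite{KMV00b} obtained a positive proportion by mollifying the fourth moment.
\item Three twists. Michel and VanderKam \cite{MV02} treated three Dirichlet characters, under technical conditions. They deduced that large quotients of $J_0(q)$ satisfy the Birch and Swinnerton-Dyer rank conjecture over cyclic fields of small degree.
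\end{itemize}

The first non-cyclic case is a biquadratic field. It involves four twists, no two of which are complex conjugate. H\"older's inequality would then require a sharp mollified moment of order greater than four, which is not available. Adding up the exceptional sets fails too: for three quarters of the levels, two of the four twists are even, and each of these may vanish half of the time.

In this paper we prove \eqref{problem} for any four twists, over any totally real field.

\subsection{Main Results}
Fix a totally real field $F$ and a weight $\mathbf{k}=(k_v)_{v\mid\infty}$ with all $k_v\ge2$ even. For a prime ideal $\fq$, let $\cF=\cF(\mathbf{k},\fq)$ be the set of cuspidal representations of $\mathrm{PGL}_2(\mathbb{A}_F)$ of conductor $\fq$ whose archimedean components are the discrete series of weights $k_v$. Write $\rho(\pi)=\pm1$ for the root number. If $\chi^2=1$ and $\chi$ is unramified at $\fq$, then
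\begin{equation}\label{sign}
\rho(\pi\otimes\chi)=\eta(\chi)\rho(\pi),\qquad \eta(\chi):=\chi(\fq)\chi_\infty(-1).
\end{equation}
So the root numbers of all the twists are constant on each of the two sets $\cF^{\rho}:=\{\pi\in\cF:\rho(\pi)=\rho\}$.

\begin{thmx}\label{A}
There is an absolute constant $c>0$ with the following property. Fix distinct Hecke characters $\chi_1,\dots,\chi_n$ of $F$ with $\chi_i^2=1$, and let $\rho=\pm1$. Suppose that on $\cF^\rho$ exactly $r$ of the twists have root number $+1$ and $t=n-r$ have root number $-1$, where
\begin{equation}\label{range}
3r+t\le 8\qquad\text{or}\qquad (r,t)=(3,0).
\end{equation}
If $N(\fq)$ is large in terms of $F$, $\mathbf{k}$ and the $\chi_i$, then
\[
\#\{\pi\in\cF^\rho:\ \ord_{s=1/2}L(s,\pi\otimes\chi_i)\le1\ \text{ for }1\le i\le n\}\ \ge\ c\,\#\cF .
\]
\end{thmx}

For comparison, the proportions $1/2$ and $7/8$ and the union bound give at best the range $4r+t<8$.

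\subsubsection{Four twists}
Replacing $\rho$ by $-\rho$ interchanges $r$ and $t$. For $n=4$ we can therefore arrange that $r\le2$, and then \eqref{range} holds.

\begin{corx}\label{B}
The inequality \eqref{problem} holds for any four fixed characters and every prime $\fq$ of large norm. In particular, let $K/F$ be a biquadratic extension and let $\pi_K$ denote the base change. Then at least $c\,\#\cF$ of the $\pi\in\cF$ satisfy
\[
\ord_{s=1/2}L(s,\pi_K)=\begin{cases}4,&\text{if $\eta(\chi)=1$ for every character $\chi$ of $\mathrm{Gal}(K/F)$},\\ 2,&\text{otherwise}.\end{cases}
\]
\end{corx}

\begin{corx}\label{C}
Let $K$ be a biquadratic extension of $\Q$. For every large prime $q$, the Jacobian $J_0(q)$ has a quotient $A$ over $\Q$ with $\dim A\ge c\dim J_0(q)$ such that
\[
\operatorname{rank}A(K)=\ord_{s=1}L(s,A/K),
\]
and the Tate--Shafarevich group of $A/K$ is finite.
\end{corx}

To our knowledge, Corollary \ref{B} is new even for $F=\Q$. Theorem \ref{A} does not cover $(r,t)=(4,0)$, so a positive proportion of forms of analytic rank \emph{zero} over a biquadratic field remains open.

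\subsubsection{Two twists}
For a quadratic extension we obtain explicit proportions.

\begin{thmx}\label{D}
Fix a quadratic extension $K/F$ with character $\chi$, and let $N(\fq)\to\infty$.
\begin{itemize}
\item If $\eta(\chi)=1$, then $L(1/2,\pi_K)\ne0$ for at least $(\frac1{18}-o(1))\#\cF$ of the $\pi\in\cF$.
\item If $\eta(\chi)=-1$, then $L'(1/2,\pi_K)\ne0$ for at least $(\frac38-o(1))\#\cF$ of the $\pi\in\cF$.
\end{itemize}
\end{thmx}

This extends the quadratic case of \cite{KMV00b} to totally real fields. The second part is a union bound. In the first part the union bound gives nothing.

\subsection{Strategy of the Proof}\label{strategy}
To the $i$-th twist we attach a real number $X_i$, its central value or derivative times a mollifier. We must show that $X_1\cdots X_n\neq0$ on a set of positive density.

\subsubsection{A pointwise inequality}
Put
\begin{equation}\label{SR}
S:=\sum_{i}X_i,\qquad R:=(n-1)\sum_{i<j}(X_i-X_j)^2 .
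\end{equation}
If some $X_i$ vanishes, Cauchy's inequality gives $S^2\le(n-1)\sum_i X_i^2$, which is equivalent to $S^2\le R$. Hence, for every real $\xi$,
\begin{equation}\label{pointwise}
2\xi S-\xi^2-R\ \le\ 2|\xi S|\cdot\one_{X_1\cdots X_n\ne0}.
\end{equation}
The left side is quadratic in the $L$-values. We take for $\xi$ a constant plus a sum over primes, so that its fourth moment is bounded. It then suffices to make the average of the left side positive.

\subsubsection{Coupled mollifiers}
With the usual mollifiers this average is negative for $(r,t)=(2,2)$ and $(3,0)$. However, \eqref{pointwise} only needs the $X_i$ to be close to one another, and not close to a constant. We therefore insert into the mollifier of each twist the prime sums that govern the fluctuations of the other even twists. The mollifier is shortened by the size of the inserted prime, so its total length stays below $N(\fq)^{1/2}$.

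Prime sums inside the mollifier of a single $L$-function were used by Feng \cite{Fen12}. Sharing one length constraint among several factors is analogous to Maynard's sieve \cite{May15}.

\subsubsection{The moments}
All the averages come from one bilinear form of the Petersson formula, in the spirit of \cite{DI82}. We write the main terms as averages of ratios of Euler products, as in \cite{CS07}, and evaluate them with smooth cutoffs, as in \cite[Appendix D]{GT10}. The limits do not change when the family is weighted by finitely many Hecke eigenvalues. This lets us remove the harmonic weight by truncating the adjoint $L$-function, following \cite{KM99}.

\subsection{Outline of the Paper}
We prove the bilinear estimate in \S\ref{s2} and deduce the twisted first and second moments in \S\ref{s3}. The mollified moments are evaluated in \S\ref{s4}. In \S\ref{s5} we construct the coupled mollifiers and obtain non-vanishing with the harmonic weight. In \S\ref{s6} we remove this weight and prove the main results.

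\subsection{Notation Guide}

\subsubsection{Conventions}
Put $d=[F:\Q]$, $q=N(\fq)$, $Q=q^{1/2}$, $\ell=\log Q$, and $y_\fn=\ell^{-1}\log N(\fn)$. Implied constants may depend on $F$, $\mathbf{k}$, the $\chi_i$, the test functions and the small parameters. Limits are taken as $q\to\infty$. There are finitely many sign patterns, so we may assume that $\rho$ and the $\eta(\chi_i)$ do not vary with $\fq$. Define $\delta_i\in\{0,1\}$ by $(-1)^{\delta_i}=\rho\,\eta(\chi_i)$.

\subsubsection{$L$-functions}
Let $\lambda(\fn)=\lambda_\pi(\fn)$ be the normalized Hecke eigenvalues. They are real, $|\lambda(\fp)|\le 2$ by \cite{Bla06}, and $|\lambda(\fq)|=q^{-1/2}$. Set
\[
\cL_i(s):=L(\tfrac12+s,\pi\otimes\chi_i)=\sum_{\fn}\frac{\lambda(\fn)\chi_i(\fn)}{N(\fn)^{1/2+s}},\qquad
\frac1{\cL_i(s)}=:\sum_{\fn}\frac{\mu_\pi(\fn)\chi_i(\fn)}{N(\fn)^{1/2+s}},\qquad
\zeta_{ij}(s):=\sum_\fn\frac{\chi_i(\fn)\chi_j(\fn)}{N(\fn)^{s}} .
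\]
At $s=1$ the function $\zeta_{ij}$ has a simple pole if $i=j$, and is holomorphic and non-zero if $i\ne j$. Let $D_F$ be the discriminant of $F$ and $\mathfrak{f}_i$ the conductor of $\chi_i$. Put
\[
\Lambda_i(s):=Q^s\gamma_i(s)\cL_i(s),\qquad \gamma_i(s):=(D_FN(\mathfrak{f}_i))^s\prod_{v\mid\infty}\frac{\Gamma(k_v/2+s)}{(2\pi)^s\Gamma(k_v/2)} .
\]
Then $\Lambda_i(s)=\rho(\pi)\eta(\chi_i)\Lambda_i(-s)$. It follows that
\begin{equation}\label{detect}
\Lambda_i^{(\delta_i)}(0)\ne0\iff \pi\in\cF^\rho\ \text{ and }\ \ord_{s=1/2}L(s,\pi\otimes\chi_i)\le1 .
\end{equation}
Let $\cN\subseteq\cF^\rho$ be the set where this holds for all $i$.

\subsubsection{Averages}
Write $\E[Y]=\sum_{\pi\in\cF}\omega_\pi Y(\pi)$, where $\omega_\pi$ is the harmonic weight in the Petersson formula. It equals $L(1,\pi,\Ad)^{-1}$ times a positive number independent of $\pi\in\cF$.

Write $\E_0$ for the expectation when the $\lambda(\fp)$ are independent Sato--Tate variables and $\lambda(\fn)$ is defined by the Hecke relations. Thus $\E_0[\lambda(\fm)\lambda(\fn)]=\one_{\fm=\fn}$. The $\ell^2$-norm of a sequence $a$ is denoted by $\|a\|$.

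\section{The Trace Formula in Bilinear Form}\label{s2}

\subsection{The Petersson Formula}
We quote the formula from \cite[\S\S5--6]{Tro11}. Fix representatives $\fa,\fb$ of two narrow ideal classes. Let $\fm=\alpha\fa$ and $\fn=\beta\fb$ be integral ideals prime to $\fq$, with $\alpha,\beta$ totally positive. Then
\begin{equation}\label{petersson}
\E[\lambda(\fm)\lambda(\fn)]=\one_{\fm=\fn}+C_{F,\mathbf{k}}\sum_{(\fc,u)}\ \sum_{0\ne c\in\fc^{-1}\fq}\frac{\mathrm{Kl}(\alpha,\beta;c)}{N(c\fc)}\prod_{v\mid\infty}J_{k_v-1}\Big(\frac{4\pi\sqrt{u_v\alpha_v\beta_v}}{|c_v|}\Big)+O\Big(\frac{\tau(\fm)\tau(\fn)}{q}\Big).
\end{equation}
Here $\fc$ is a fractional ideal, $u\in F$ is totally positive, and $(\fc,u)$ runs over a finite set depending only on $\fa$ and $\fb$. The error term accounts for the boundedly many oldforms. The Kloosterman sum has the shape
\[
\mathrm{Kl}(\alpha,\beta;c)=\sum_{x\in(\cO_F/c\fc)^\times}e_\alpha(x)\,e'_\beta(x^{-1}),
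\]
where $\alpha\mapsto e_\alpha$ and $\beta\mapsto e'_\beta$ identify $\fa^{-1}/c\fc\fa^{-1}$ and $\fb^{-1}/c\fc\fb^{-1}$ with the group of additive characters of $\cO_F/c\fc$. Weil's bound gives $\mathrm{Kl}(\alpha,\beta;c)\ll N(\fn)^{1/2}N(c\fc)^{1/2+\varepsilon}$.

\subsection{The Bilinear Estimate}

\begin{prop}\label{bilinear}
Let $1\le M_2\le q$ and $1\le M_1\le q^2/M_2$. Let $a(\fm)$ and $b(\fn)$ be supported on ideals prime to $\fq$, of norm at most $M_1$ and $M_2$ respectively. Then
\[
\E\Big[\sum_\fm a(\fm)\lambda(\fm)\sum_\fn b(\fn)\lambda(\fn)\Big]=\sum_\fn a(\fn)b(\fn)+O\Big(q^{\varepsilon}\,\frac{\sqrt{M_1M_2}}{q}\Big(1+\frac{M_1}q\Big)^{1/2}\|a\|\,\|b\|\Big).
\]
\end{prop}

\begin{proof}
The oldform term in \eqref{petersson} is acceptable by Cauchy's inequality. For the Kloosterman terms we may fix $\fa,\fb,\fc,u$, and assume after a dyadic subdivision that $N(\fm)\asymp M_1$ and $N(\fn)\asymp M_2$. By Dirichlet's unit theorem we can choose the generators with $\alpha_v\asymp M_1^{1/d}$ and $\beta_v\asymp M_2^{1/d}$. For each $c$ put
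\[
C=N(c\fc)\ge q,\qquad Z_v=\frac{(M_1M_2)^{1/2d}}{|c_v|},\qquad Z=\prod_vZ_v\asymp\frac{\sqrt{M_1M_2}}{C}\ll1 .
\]

For $k\ge2$ and $0<\sigma<1$ we have the absolutely convergent integral
\[
J_{k-1}(x)=\frac1{4\pi i}\int_{(\sigma)}\frac{\Gamma((k-1-s)/2)}{\Gamma((k+1+s)/2)}\Big(\frac x2\Big)^sds .
\]
Fix a small $\theta>0$. At the place $v$ take $\sigma=1-\theta$ if $Z_v\le1$, and $\sigma=1-2\theta$ otherwise. This separates $\alpha$ from $\beta$ at the cost of a factor $O(Z^{1-\theta}\prod_v\min(1,Z_v^{-\theta}))$. As $c$ runs over the generators of one ideal, $(\log Z_v)_v$ runs over a translate of the unit lattice. The sum of the costs is therefore
\begin{equation}\label{units}
\ll Z^{1-\theta}(2+|\log Z|)^{d-1}\ll Z^{1-2\theta}.
\end{equation}

Two distinct $\alpha$ that are congruent modulo $c\fc\fa^{-1}$ differ by $\gg C^{1/d}$ at some place. Each residue class thus contains $O(1+M_1/C)$ of the $\alpha$, and likewise $O(1)$ of the $\beta$. Let $a',b'$ be sequences with $a'\ll|a|$ and $b'\ll|b|$. Cauchy's inequality in $x$ and the orthogonality of additive characters give
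\[
\sum_{\alpha,\beta}a'(\alpha)b'(\beta)\,\mathrm{Kl}(\alpha,\beta;c)\ll C\,(1+M_1/q)^{1/2}\|a\|\,\|b\| .
\]
We combine this with \eqref{units} and sum over the ideals $c\fc\subseteq\fq$ with $C\le q^{20}$. The result is the stated error term, with $q^{O(\theta)}$ in place of $q^\varepsilon$. For $C>q^{20}$, Weil's bound and \eqref{units} give a total
\[
\ll q^{5/2}\|a\|\,\|b\|\sum_{C>q^{20}}C^{-3/2+3\theta}\ll q^{-2}\|a\|\,\|b\|,
\]
where the sum runs over ideals of norm $C$.
\end{proof}

\section{The Twisted Moments}\label{s3}

Fix $0<\kappa<1$ and let $G=\sum_{N(\fn)\le q^{1-\kappa}}g(\fn)\lambda(\fn)$. Put
\[
\sigma_{\alpha,\beta}(\fn)=\sum_{\fa\fb=\fn}\chi_i(\fa)\chi_j(\fb)N(\fa)^{-\alpha}N(\fb)^{-\beta}.
\]
For $\alpha$ and $\beta$ of large real part, the Hecke relations give
\begin{align}
Z_i(\alpha)&:=\E_0[\cL_i(\alpha)G]=\sum_\fn\frac{g(\fn)\chi_i(\fn)}{N(\fn)^{1/2+\alpha}},\label{Z1}\\
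Z_{ij}(\alpha,\beta)&:=\E_0[\cL_i(\alpha)\cL_j(\beta)G]=\zeta_{ij}(1+\alpha+\beta)\sum_\fn\frac{g(\fn)\sigma_{\alpha,\beta}(\fn)}{N(\fn)^{1/2}}.\label{Z2}
\end{align}
The right sides continue these functions meromorphically. Set $T_{ij}(\alpha,\beta)=Q^{\alpha+\beta}\gamma_i(\alpha)\gamma_j(\beta)Z_{ij}(\alpha,\beta)$.

\begin{prop}\label{twisted}
Let $|\alpha|=1/\ell$ and $|\beta|=1/(2\ell)$. The following hold up to an error $O(q^{-\kappa/5}\|g\|)$:
\begin{align}
\E[G]&=\E_0[G],\qquad \E[\rho(\pi)G]=0,\label{t0}\\
\E[\Lambda_i(\alpha)G]&=Q^\alpha\gamma_i(\alpha)Z_i(\alpha),\label{t1}\\
\E[\Lambda_i(\alpha)\Lambda_j(\beta)G]&=T_{ij}(\alpha,\beta)+(-1)^{\delta_i+\delta_j}T_{ij}(-\alpha,-\beta).\label{t2}
\end{align}
\end{prop}

\begin{proof}
In each case we write the factor multiplying $G$ as $\sum_\fm a(\fm)\lambda(\fm)$. The coefficients will be independent of $\pi$, of size $O(q^\varepsilon N(\fm)^{-1/2})$, and negligible beyond $M_1=q^{1+\kappa/4}$. The terms with $\fq\mid\fm$ add up to $O(q^{-1/2})$, and $\E[|G|]\ll q^\varepsilon\|g\|$ by Proposition \ref{bilinear}. So these terms may be dropped. The same proposition shows that the average equals
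\begin{equation}\label{diag}
\sum_\fn a(\fn)g(\fn)+O(q^{-\kappa/4+\varepsilon}\|g\|).
\end{equation}
This proves the first formula in \eqref{t0}.

For the second, take $V\in C_c^\infty(1/2,2)$ with $V(1)=1$, and let $\widetilde V$ be its Mellin transform. Apply the functional equation of $L(s,\pi)$ to the identity $1=\sum_\fm\lambda(\fm)N(\fm)^{-1/2}V(N(\fm))$. This gives
\[
\rho(\pi)=\sum_\fm\frac{\lambda(\fm)}{N(\fm)^{1/2}}V^*\Big(\frac{N(\fm)}q\Big),\qquad V^*(x)=\frac1{2\pi i}\int_{(2)}\widetilde V(-s)\frac{\gamma(s)}{\gamma(-s)}x^{-s}ds,
\]
where $\gamma$ is the gamma factor for the trivial character. Shifting the contour gives $V^*(x)\ll\min(x^{1/2},x^{-A})$ for every $A$. The sum in \eqref{diag} is thus $O(q^{-\kappa/2}\|g\|)$.

For \eqref{t1}, let $U$ be smooth, equal to $1$ on $[0,1]$, and supported in $[0,2]$. Moving the Mellin contour far to the left and using the functional equation, we find
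\[
\cL_i(\alpha)=\sum_\fm\frac{\lambda(\fm)\chi_i(\fm)}{N(\fm)^{1/2+\alpha}}U\Big(\frac{N(\fm)}{q^{1+\kappa/8}}\Big)+O(q^{-A}).
\]
The sum in \eqref{diag} is then $Z_i(\alpha)$.

For \eqref{t2}, note that the product of the two root numbers is $(-1)^{\delta_i+\delta_j}$ for every $\pi\in\cF$. Hence $\Lambda_i(\alpha)\Lambda_j(\beta)=I(\alpha,\beta)+(-1)^{\delta_i+\delta_j}I(-\alpha,-\beta)$, where
\[
I(\alpha,\beta)=\frac1{2\pi i}\int_{(2)}\Lambda_i(\alpha+s)\Lambda_j(\beta+s)\,\Omega(s)\frac{ds}s,\qquad \Omega(s)=e^{s^2}\Big(1-\frac{4s^2}{(\alpha+\beta)^2}\Big).
\]
By the Hecke relations, $I(\alpha,\beta)=\sum_\fm\lambda(\fm)\sigma_{\alpha,\beta}(\fm)N(\fm)^{-1/2}V_{\alpha,\beta}(N(\fm)/q)$, with
\[
V_{\alpha,\beta}(x)=\frac{Q^{\alpha+\beta}}{2\pi i}\int_{(2)}\gamma_i(\alpha+s)\gamma_j(\beta+s)\,\zeta^{(\fq)}_{ij}(1+\alpha+\beta+2s)\,\Omega(s)\,x^{-s}\frac{ds}s .
\]
The superscript means that the Euler factor at $\fq$ is omitted. We have $V_{\alpha,\beta}(x)\ll\ell^2x^{-A}$. A zero of $\Omega$ cancels the possible pole of $\zeta_{ij}$, so a shift to $\Re(s)=-1/4$ gives
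\[
V_{\alpha,\beta}(x)=Q^{\alpha+\beta}\gamma_i(\alpha)\gamma_j(\beta)\zeta_{ij}(1+\alpha+\beta)+O(\ell^2x^{1/4}+\ell q^{-1}).
\]
Inserting this into \eqref{diag} proves \eqref{t2}.
\end{proof}

\section{The Mollified Moments}\label{s4}

\subsection{Mollifiers and Prime Sums}
For real $\psi,h\in C_c^\infty(0,1)$, put $\phi(y)=\int_y^\infty\psi(u)\,du$ and
\[
M_i[\psi]=\sum_\fn\frac{\mu_\pi(\fn)\chi_i(\fn)}{N(\fn)^{1/2}}\phi(y_\fn),\qquad
X_i[\psi]=\frac{\Lambda_i^{(\delta_i)}(0)}{\ell^{\delta_i}}M_i[\psi],\qquad
P_i[h]=\sum_\fp\frac{\lambda(\fp)\chi_i(\fp)}{N(\fp)^{1/2}}\,y_\fp h(y_\fp).
\]
The \emph{size} of $\psi$ or $h$ is the maximum of its support.

Extend $\phi|_{[0,\infty)}$ to a function in $C_c^\infty(\mathbb{R})$. By Fourier inversion, $\phi(y)=\int e^{-wy}d\nu_\psi(w)$, where $\nu_\psi$ is a complex measure on the line $\Re(w)=2$ with rapidly decreasing density. We shall use the identities
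\begin{equation}\label{nu}
\int d\nu_\psi=\int_0^1\psi,\qquad \int\frac{d\nu_\psi(w)}w=\int_0^1u\,\psi(u)\,du,\qquad \iint\frac{ww'}{w+w'}\,d\nu_\psi(w)\,d\nu_{\tilde\psi}(w')=\int_0^1\psi\tilde\psi .
\end{equation}

A \emph{weight} is a fixed real polynomial $W$ in finitely many of the $\lambda(\fp)$ that is positive when all its variables lie in $[-2,2]$. Given a weight, define
\[
\av{Y}:=\frac{2\,\E[W\one_{\cF^\rho}Y]}{\E_0[W]} .
\]

\subsection{Averages of Euler Products}
Consider finitely many triples $(i_m,e_m,z_m)$ with $e_m=\pm1$, such that
\begin{equation}\label{balanced}
\sum_{m:\,i_m=i}e_m=0\qquad\text{for every }i.
\end{equation}
We assume that $\Re(z_m)=2$ when $e_m=-1$. We also assume that at most two of the $e_m$ equal $+1$, the first with $|z_m|=1$ and the second with $|z_m|=1/2$. Let $B$ be a product of prime sums $P_i[h]$, and put
\[
\mathcal{E}=\E_0\Big[W\,B\prod_m\cL_{i_m}(z_m/\ell)^{e_m}\Big].
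\]
This is computed prime by prime. When two of the $e_m$ equal $+1$, the corresponding factor $\zeta_{ij}$ is taken out and continued as in \eqref{Z2}. The remaining Dirichlet series converges absolutely, since $\Re(z_m+z_{m'})\ge1$ for every other pair.

Let $\mathcal{G}[B]$ be the moment given by Wick's formula when $P_i[h]$ has mean
\[
\sum_{m:\,i_m=i}e_m\int_0^1h(y)e^{-z_my}dy,
\]
and $P_i[h]$ and $P_j[\tilde h]$ have covariance $\one_{i=j}\int_0^1y\,h(y)\tilde h(y)\,dy$. Note that $\mathcal{G}[B]$ factors over $i$.

\begin{lemma}\label{euler}
We have $\mathcal{E}\ll\prod_m(1+|z_m|)^{O(1)}$. For fixed $z_m$,
\[
\mathcal{E}\ \longrightarrow\ \E_0[W]\cdot\mathcal{G}[B]\prod_{\substack{m<m'\\ i_m=i_{m'}}}(z_m+z_{m'})^{-e_me_{m'}}\prod_{e_m=-1}\frac1{2z_m}.
\]
\end{lemma}

\begin{proof}
Suppose first that $W=B=1$. Put $x_m=\chi_{i_m}(\fp)N(\fp)^{-1/2-z_m/\ell}$. The factor at $\fp$ is
\[
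\E_0\Big[\prod_m(1-\lambda(\fp)x_m+x_m^2)^{-e_m}\Big]=1+\sum_{m<m'}e_me_{m'}x_mx_{m'}+\sum_{e_m=-1}x_m^2+O(\max_m|x_m|^3).
\]
Therefore
\[
\mathcal{E}=\mathcal{A}\cdot\prod_{m<m'}\zeta_{i_mi_{m'}}\Big(1+\frac{z_m+z_{m'}}\ell\Big)^{e_me_{m'}}\prod_{e_m=-1}\zeta_{i_mi_m}\Big(1+\frac{2z_m}\ell\Big),
\]
where $\mathcal{A}$ is an Euler product in the variables $z_m/\ell$. It converges uniformly and is bounded when their real parts exceed $-1/10$.

By \eqref{balanced}, each function $\zeta_{ij}$ occurs here with total exponent zero, and each local factor of $\mathcal{E}$ equals $1$ at the origin. So $\mathcal{A}\to1$, and the powers of $\ell$, the residues of the $\zeta_{ii}$ and the values $\zeta_{ij}(1)$ all cancel. This gives the limit.

For $\Re(z)\ge1$, the quantity $\ell^{-\one_{i=j}}\zeta_{ij}(1+z/\ell)$ and its reciprocal are $\ll(1+|z|)^2$. This follows from the Laurent expansion when $|z|/\ell$ is small, and from the Euler product otherwise. This gives the bound.

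A weight $W$ changes finitely many local factors. Their product is bounded, and it tends to $\E_0[W]$ by \eqref{balanced}.

Finally, the primes occurring in $B$ exceed a fixed power of $q$. At each of them, multiply the Sato--Tate measure by $\prod_m(1-\lambda(\fp)x_m+x_m^2)^{-e_m}$ and normalize to total mass $1$. The effect of $B$ is to multiply $\mathcal{E}$ by the integral of $B$ against the product of these complex measures. Under them, $\lambda(\fp)$ has mean $\sum_me_mx_m+O(N(\fp)^{-1})$, variance $1+o(1)$, and bounded higher cumulants.

The joint cumulants of the prime sums of order at least three are therefore $\ll\sum_\fp N(\fp)^{-3/2}=o(1)$. Those of orders one and two are bounded uniformly in the $z_m$. They converge to the stated means and covariances, because the prime ideal theorem for $\chi_i\chi_j$ gives
\[
\sum_\fp\frac{\chi_i(\fp)\chi_j(\fp)}{N(\fp)}f(y_\fp)\longrightarrow\one_{i=j}\int_0^1f(y)\frac{dy}y\qquad\text{for }f\in C_c^\infty(0,1). \qedhere
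\]
\end{proof}

\subsection{The Limiting Moments}
Put $m_i(\psi)=\int_0^1(1+u)^{\delta_i}\psi(u)\,du$. We assign the following values to expressions that involve only the $i$-th twist:
\begin{gather}
\{1\}=1,\qquad \{P_i[h]\}=0,\qquad \{P_i[h]P_i[\tilde h]\}=\int_0^1y\,h(y)\tilde h(y)\,dy,\label{v0}\\
\{X_i[\psi]\}=m_i(\psi),\qquad \{X_i[\psi]X_i[\tilde\psi]\}=m_i(\psi)m_i(\tilde\psi)+\frac1{2\delta_i+1}\int_0^1\psi\tilde\psi,\label{v1}\\
\{X_i[\psi]P_i[h]\}=\int_0^1h(y)\int_0^y\psi(u)\,du\,dy\qquad\text{if }\delta_i=0.\label{v2}
\end{gather}

\begin{prop}\label{limit}
For each $i$, let $Y_i$ be one of the expressions in \eqref{v0}--\eqref{v2}. Suppose that $Y=\prod_iY_i$ contains at most two factors of the form $X_i[\psi]$, and that the sizes of all its test functions add up to less than $2$. Then, for every weight $W$,
\[
\av{Y}\longrightarrow\prod_i\{Y_i\}.
\]
\end{prop}

\begin{proof}
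Let $G$ be the product of $W$ with all the mollifiers and prime sums in $Y$. By the Hecke relations, $G$ has the form required in \S\ref{s3} for some $\kappa>0$, and $g(\fn)\ll q^\varepsilon N(\fn)^{-1/2}$. So the errors in Proposition \ref{twisted} are $o(1)$.

If $Y$ has no factor $X_i[\psi]$, write $2\cdot\one_{\cF^\rho}=1+\rho\cdot\rho(\pi)$ and apply \eqref{t0} and Lemma \ref{euler}.

Otherwise $Y$ vanishes outside $\cF^\rho$ by \eqref{detect}, and the indicator can be dropped. Use \eqref{t1} or \eqref{t2} with $\alpha=a/\ell$ and $\beta=b/\ell$. The central values and derivatives are recovered by Cauchy's formula on the circles $|a|=1$ and $|b|=1/2$. In \eqref{Z1} and \eqref{Z2}, replace each $M_i[\psi]$ by $\int\cL_i(w/\ell)^{-1}d\nu_\psi(w)$. The integrand is then of the form $\mathcal{E}$, and Lemma \ref{euler} lets us pass to the limit by dominated convergence. Each twist without a factor $X_i[\psi]$ contributes its value in \eqref{v0}. For the remaining twists there are three cases.

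\begin{itemize}
\item There is one factor $X_i[\psi]$. Put
\[
K_i(a)=e^a\int\frac{w+a}{2w}\,\mathcal{G}_i\,d\nu_\psi(w),
\]
where $\mathcal{G}_i=1$ if $Y_i=X_i[\psi]$, and $\mathcal{G}_i=\int h(y)(e^{-ay}-e^{-wy})\,dy$ if $Y_i=X_i[\psi]P_i[h]$. The contribution to $\av{Y}$ is $2K_i^{(\delta_i)}(0)$. This equals $\{Y_i\}$ by \eqref{nu} and the definition of $\nu_\psi$.

\item There are two factors, with indices $i\ne j$. The contribution is twice the coefficient of $a^{\delta_i}b^{\delta_j}$ in
\[
K_i(a)K_j(b)+(-1)^{\delta_i+\delta_j}K_i(-a)K_j(-b).
\]
This is $4K_i^{(\delta_i)}(0)K_j^{(\delta_j)}(0)=\{Y_i\}\{Y_j\}$.

\item We have $Y_i=X_i[\psi]X_i[\tilde\psi]$. Put $p=ww'$, $\sigma=w+w'$, and $\Phi(a)=e^a(w+a)(w'+a)=\sum_{j}\Phi_ja^j$. Thus
\[
\Phi_0=p,\qquad\Phi_1=p+\sigma,\qquad\Phi_2=\tfrac p2+\sigma+1,\qquad\Phi_3=\tfrac p6+\tfrac\sigma2+1 .
\]
The contribution is the integral against $d\nu_\psi(w)\,d\nu_{\tilde\psi}(w')$ of the coefficient of $(ab)^{\delta_i}$ in
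\[
\frac{\Phi(a)\Phi(b)-\Phi(-a)\Phi(-b)}{2p\sigma(a+b)} .
\]
For $\delta_i=0$ and $\delta_i=1$ this coefficient is, respectively,
\[
\frac{\Phi_0\Phi_1}{p\sigma}=1+\frac p\sigma,\qquad \frac{\Phi_1\Phi_2-\Phi_0\Phi_3}{p\sigma}=\Big(1+\frac1w\Big)\Big(1+\frac1{w'}\Big)+\frac p{3\sigma}.
\]
Now \eqref{nu} gives the value in \eqref{v1}. \qedhere
\end{itemize}
\end{proof}

\section{Simultaneous Non-vanishing in Harmonic Average}\label{s5}

\begin{thm}\label{harmonic}
There is an absolute constant $c_0>0$ such that $\liminf\av{\one_\cN}\ge c_0$ for every weight $W$, whenever \eqref{range} holds. The lower bound can be taken to be $1/9$ if $(r,t)=(2,0)$, and $3/8$ if $(r,t)=(1,1)$.
\end{thm}

\subsection{The Coupled Mollifiers}
Call $i$ \emph{even} if $\delta_i=0$ and \emph{odd} if $\delta_i=1$. Put
\[
f_0(y)=1-y,\qquad f_1(y)=(1-y)+\tfrac12(1-y)^2,\qquad H(y)=1+(r-1)f_0(y)+t\,f_1(y).
\]
Note that $m_i(\one_{[0,1-y]})=f_{\delta_i}(y)$.

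Let $\psi_0,h_0$, and finitely many further pairs $\psi_m,h_m$, be functions in $C_c^\infty(0,1)$. For each $m\ge1$, assume that the sizes of $\psi_m$ and $h_m$ add up to less than $1$. Define
\begin{equation}\label{coupled}
X_i:=X_i[\psi_0]+\sum_{\substack{j\text{ even}\\ j\ne i}}\ \sum_{m\ge1}X_i[\psi_m]\,P_j[h_m],\qquad \xi:=r+\frac{3t}2+\sum_{j\text{ even}}P_j[h_0],
\end{equation}
and let $S$ and $R$ be as in \eqref{SR}.

Proposition \ref{limit} applies to every term of $X_iX_j$, $\xi X_i$ and $\xi^2$. The limits of their averages are integrals involving $\psi_0$, $h_0$ and $\Psi(u,y)=\sum_{m\ge1}\psi_m(u)h_m(y)$. These integrals are continuous under bounded almost everywhere convergence. Using bump functions on a fine grid, we can approximate in this sense the profiles
\begin{equation}\label{ideal}
\psi_0=1,\qquad h_0=H,\qquad\Psi(u,y)=\one_{u+y<1}\qquad(0<u,y<1).
\end{equation}
We write $[Y]$ for the limiting integral attached to $\av{Y}$, evaluated at \eqref{ideal}.

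\subsection{Calculation of the Moments}
The integrals we need are
\begin{gather*}
\int_0^1yf_0=\frac16,\quad\int_0^1yf_1=\frac5{24},\quad\int_0^1yf_0^2=\frac1{12},\quad\int_0^1yf_0f_1=\frac{13}{120},\quad\int_0^1yf_1^2=\frac{17}{120},\\
\int_0^1\!\!\int_0^1\min(y',1-y)\min(y,1-y')\,dy\,dy'=\frac1{12}.
\end{gather*}
By \eqref{v0}, a prime sum $P_j$ contributes only when it meets another $P_j$ or a factor $X_j[\psi]$. Let $r_i$ be the number of even indices other than $i$, and $r_{ij}$ the number of even indices other than $i$ and $j$. Then
\[
[X_i^2]=f_{\delta_i}(0)^2+\frac1{2\delta_i+1}+r_i\int_0^1y\Big(f_{\delta_i}(y)^2+\frac{1-y}{2\delta_i+1}\Big)dy,
\]
and, for $i\ne j$,
\[
[X_iX_j]=f_{\delta_i}(0)f_{\delta_j}(0)+\one_{j\text{ even}}\int_0^1yf_{\delta_i}+\one_{i\text{ even}}\int_0^1yf_{\delta_j}+r_{ij}\int_0^1yf_{\delta_i}f_{\delta_j}+\frac{\one_{i,j\text{ even}}}{12}.
\]
In the last formula, the second term pairs the $P_j$ inside $X_i$ with $X_j[\psi_0]$, by \eqref{v2}, and the third is symmetric to it. The fourth pairs two prime sums of a third twist. The fifth pairs the $P_j$-part of $X_i$ with the $P_i$-part of $X_j$. Substituting the integrals gives
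\[
[X_i^2]=\frac{7+r}4\quad(i\text{ even}),\qquad [X_i^2]=\frac{31}{12}+\frac{71r}{360}\quad(i\text{ odd}),
\]
and the following values for $i\ne j$:
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|ccc}
&\text{both even}&\text{one even, one odd}&\text{both odd}\\\hline
{[X_iX_j]}&\dfrac{15+r}{12}&\dfrac{192+13r}{120}&\dfrac94+\dfrac{17r}{120}\\
{[(X_i-X_j)^2]}&1+\dfrac r3&\dfrac{17}{15}+\dfrac{83r}{360}&\dfrac23+\dfrac r9
\end{array}
\]
Hence
\begin{equation}\label{Rvalue}
[R]=(r+t-1)\left(\binom r2\Big(1+\frac r3\Big)+rt\Big(\frac{17}{15}+\frac{83r}{360}\Big)+\binom t2\Big(\frac23+\frac r9\Big)\right).
\end{equation}

In the same way $[S]=r+3t/2$, and for even $j$ we have
\[
[S\,P_j[h]]=\int_0^1h(y)\Big(y+y\sum_{i\ne j}f_{\delta_i}(y)\Big)dy=\int_0^1y\,h(y)H(y)\,dy .
\]
Therefore $[\xi S]=[\xi^2]=(r+3t/2)^2+r\int_0^1yH^2$, that is,
\begin{equation}\label{xivalue}
[\xi S]=[\xi^2]=\Big(r+\frac{3t}2\Big)^2+r\Big(\frac12+\frac{r-1}3+\frac{5t}{12}+\frac{(r-1)^2}{12}+\frac{13(r-1)t}{60}+\frac{17t^2}{120}\Big).
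\end{equation}

\begin{lemma}\label{positive}
The number $\Delta(r,t):=[2\xi S-\xi^2-R]$ is positive whenever $r+t\ge1$ and \eqref{range} holds.
\end{lemma}

\begin{proof}
Subtracting \eqref{Rvalue} from \eqref{xivalue}, we get $\Delta(3,0)=\frac{27}2-12=\frac32$, and
\begin{align*}
\Delta(0,t)&=\tfrac94t^2-\tfrac13t(t-1)^2,&\Delta(0,8)&=\tfrac{40}3,\\
\Delta(1,t)&=\tfrac32+\tfrac{41}{12}t+\tfrac{17}{12}t^2-\tfrac7{18}t^3,&\Delta(1,5)&=\tfrac{97}{18},\\
\Delta(2,t)&=\tfrac{25}6+\tfrac{257}{90}t-\tfrac{59}{90}t^2-\tfrac49t^3,&\Delta(2,2)&=\tfrac{37}{10}.
\end{align*}
The function $\Delta(0,t)/t$ is concave, and it is positive at $t=1$ and $t=8$. Each of the other two polynomials is positive at $t=0$ and has exactly one positive root, by Descartes' rule of signs. So the smaller values of $t$ are covered as well.
\end{proof}

\subsection{Proof of Theorem \ref{harmonic}}
By Lemma \ref{positive} we can fix test functions in \eqref{coupled}, depending only on $(r,t)$, such that
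\[
\lim\av{2\xi S-\xi^2-R}\ge\tfrac12\Delta(r,t)>0 .
\]
Each $X_i$ is a multiple of $\Lambda_i^{(\delta_i)}(0)$, so $X_1\cdots X_n$ vanishes outside $\cN$. By \eqref{pointwise} and H\"older's inequality,
\[
\tfrac12\Delta(r,t)+o(1)\le2\av{\one_\cN|\xi S|}\le2\av{\one_\cN}^{1/4}\av{\xi^4}^{1/4}\av{S^2}^{1/2}.
\]
The limit of $\av{S^2}$ depends only on $(r,t)$, by Proposition \ref{limit}. The polynomials $W\xi^2$ and $\xi^2$ have length at most $q^{1-\kappa}$ for some $\kappa>0$. Hence Proposition \ref{bilinear} and Lemma \ref{euler} give
\[
\av{\xi^4}\le\frac{2\,\E[W\xi^2\cdot\xi^2]}{\E_0[W]}=\frac{2\,\E_0[W\xi^4]}{\E_0[W]}+o(1)=2\,\mathcal{G}[\xi^4]+o(1),
\]
which again depends only on $(r,t)$. Finitely many pairs satisfy \eqref{range}, so the first assertion follows.

Next let $(r,t)=(2,0)$, and take $X_i=X_i[\psi]$ with $\psi$ approximating $1$. Then $\av{S}$, $\av{S^2}$ and $\av{(X_1-X_2)^2}$ approach $2$, $6$ and $2$. Outside $\cN$ we have $(X_1-X_2)^2=S^2$. Since $12S-4S^2\le9$ and $12S-S^2\le36$, it follows that
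\[
12S-S^2-3(X_1-X_2)^2\le9+27\cdot\one_\cN .
\]
Averaging gives $12\le9+27\liminf\av{\one_\cN}$, which is the bound $1/9$.

Finally let $(r,t)=(1,1)$, and take $X_i=X_i[\psi]$ with $\psi$ approximating $(1+u)^{\delta_i}$. By \eqref{v1}, the ratio $\av{X_i}^2/\av{X_i^2}$ approaches $1/2$ for the even index and $7/8$ for the odd one. Cauchy's inequality and the union bound give $\liminf\av{\one_\cN}\ge\frac12+\frac78-1=\frac38$. \qed

\section{Simultaneous Non-vanishing in Natural Average}\label{s6}

\subsection{Approximating the Adjoint $L$-value}
We use the zero density theorem of Thorner and Zaman \cite{TZ21} in the following form. There is a constant $C_F$ such that, for $X\ge1$ and $1/2\le\sigma\le1$, the $L$-functions of the cuspidal representations of $\mathrm{PGL}_3(\mathbb{A}_F)$ of analytic conductor at most $X$ have, in total, $O(X^{C_F(1-\sigma)+\varepsilon})$ zeros with $\Re(s)>\sigma$ and $|\Im(s)|\le X$.

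\begin{lemma}\label{adjoint}
We have $\E[L(1,\pi,\Ad)]\to\zeta_F(2)$. For every $\varepsilon_0>0$ there is a weight $W$ such that
\[
\limsup\E\big[|L(1,\pi,\Ad)-W|\big]\le\varepsilon_0 .
\]
\end{lemma}

\begin{proof}
The component $\pi_\fq$ is a twist of the Steinberg representation, so $\Ad\pi$ is cuspidal \cite{GJ78}, of conductor $\fq^2$. It determines $\pi$ up to a quadratic twist \cite{Ram00}. Inside $\cF$ such a twist is unramified at every finite place, so the fibers of $\pi\mapsto\Ad\pi$ have bounded size.

Fix a small $\theta>0$. By the zero density theorem, $L(s,\pi,\Ad)$ has no zero with $\Re(s)>1-2\theta$ and $|\Im(s)|\le q$, unless $\pi$ lies in an exceptional set of size $O(q^{1/4})$. Outside this set, the Borel--Carath\'eodory and three circles theorems give $L(s,\pi,\Ad)\ll q^\varepsilon$ for $\Re(s)\ge1-\theta$ and $|\Im(s)|\le q/2$. With $U$ as in \S\ref{s3}, put
\[
A_x=\zeta_F(2)\sum_\fn\frac{\lambda(\fn^2)}{N(\fn)}\,U\Big(\frac{N(\fn)}x\Big).
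\]
Since $L(s,\pi,\Ad)=\zeta_F^{(\fq)}(2s)\sum_\fn\lambda(\fn^2)N(\fn)^{-s}$, a contour shift shows that $L(1,\pi,\Ad)=A_x+o(1)$ for $x=q^{1/5}$ and non-exceptional $\pi$.

For every $\pi\in\cF$, both $L(1,\pi,\Ad)$ and $A_x$ are $O(q^\varepsilon)$. Apply Proposition \ref{bilinear} with $a=b=\lambda_\pi$ on the ideals of norm less than $q$, and keep only the term $\pi$. This gives $\omega_\pi\|a\|^2\ll q^\varepsilon$. The relation $\lambda(\fp)^2-\lambda(\fp^2)=1$ implies $\|a\|^2\gg q^{1/2-\varepsilon}$. So the exceptional set has harmonic measure $O(q^{-1/4+\varepsilon})$, and
\[
\E\big[|L(1,\pi,\Ad)-A_x|\big]\longrightarrow0 .
\]

Proposition \ref{bilinear} also gives $\E[A_x]\to\zeta_F(2)$, and $\limsup\E[|A_x-A_z|^2]\ll1/z$ for fixed $z$. As $L(1,\pi,\Ad)$ is positive, it is at least as close to $|A_z|$ as to $A_z$. Now $|A_z|$ is a non-negative continuous function of finitely many $\lambda(\fp)\in[-2,2]$, so it is a uniform limit of weights. Taking $z$ large completes the proof.
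\end{proof}

\subsection{Proofs of the Main Results}

\begin{proof}[Proof of Theorems \ref{A} and \ref{D}]
Let $c_1$ be the lower bound given by Theorem \ref{harmonic}, and let $W$ be as in Lemma \ref{adjoint}. Then $\E_0[W]=\lim\E[W]\ge\zeta_F(2)-\varepsilon_0$. The product $\omega_\pi L(1,\pi,\Ad)$ is constant on $\cF$, so
\[
\liminf\frac{\#\cN}{\#\cF}=\liminf\frac{\E[\one_\cN L(1,\pi,\Ad)]}{\E[L(1,\pi,\Ad)]}\ge\frac{\frac12c_1(\zeta_F(2)-\varepsilon_0)-\varepsilon_0}{\zeta_F(2)} .
\]
Since $c_1$ does not depend on $W$, we may let $\varepsilon_0\to0$ and obtain the proportion $c_1/2$. This proves Theorem \ref{A} with $c=c_0/3$.

For Theorem \ref{D}, use the characters $1$ and $\chi$ and the factorization $L(s,\pi_K)=L(s,\pi)L(s,\pi\otimes\chi)$. If $\eta(\chi)=1$, take $\rho=1$ and $c_1=1/9$. If $\eta(\chi)=-1$, both values of $\rho$ give $(r,t)=(1,1)$, and each contributes the proportion $3/16$.
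\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
Choose $\rho$ so that $r\le2$, and apply Theorem \ref{A}. For the second assertion, $L(s,\pi_K)$ is the product of the twists by the four characters of $\mathrm{Gal}(K/F)$, and $\eta$ is a homomorphism on this character group. So $(r,t)=(0,4)$ if $\eta$ is trivial, and $(r,t)=(2,2)$ otherwise. On $\cN$ the order of vanishing of $L(s,\pi_K)$ equals $t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Take $F=\Q$ and weight $2$, so that $\#\cF=\dim J_0(q)$. For a newform of weight $2$ and trivial character, the property of having analytic rank $0$, or analytic rank $1$, is preserved by Galois conjugation \cite[Corollary V.1.3]{GZ86}. The set $\cN$ in the proof of Corollary \ref{B} is therefore Galois stable. It defines a quotient $A$ of $J_0(q)$ of dimension $\#\cN$.

The Weil restriction of $A_K$ to $\Q$ is isogenous to the product of four quadratic twists of $A$. Each simple factor of this product is attached to a newform of analytic rank at most one. By Gross--Zagier \cite{GZ86} and Kolyvagin--Logachev \cite{KL90}, each such factor has Mordell--Weil rank equal to its analytic rank, and has finite Tate--Shafarevich group. Both properties are preserved by products and isogenies, and they hold for $A/K$ exactly when they hold for its Weil restriction.
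\end{proof}

\end{document}
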